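# Ward's Method and Average Linkage in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give near-linear algorithms for the clustering problems that the nearest-neighbor chain algorithm solves in quadratic time. For $n$ points in any fixed dimension, we compute the exact hierarchy of Ward's method in optimal $O(n\log n)$ time. We compute the exact average-linkage hierarchy in $O(n\log^2 n)$ time under $L_1$, and in near-linear time under any fixed polyhedral norm. Under the Euclidean norm, we compute it in $n\,\mathrm{polylog}(n/\varepsilon)$ time, up to a relative perturbation of $\varepsilon$ in the pairwise distances. Some dependence on precision is unavoidable: with no perturbation, algebraic computation trees need $\Omega(n^2)$ steps, even in the plane. The upper bounds extend to weighted average linkage. All the algorithms are deterministic, and none depends on the spread of the points.

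## 1 Introduction

The *nearest-neighbor chain* (NNC) algorithm has been the standard way to compute agglomerative hierarchical clusterings for four decades [15, 16]. Mamano et al. [14] exported it to other greedy geometric problems and obtained, for instance, the multi-fragment TSP tour in $O(n\log n)$ time in any fixed dimension. For its main original applications, Ward's method and average linkage, it still takes quadratic time. This paper shows that in fixed dimension these hierarchies can also be computed in near-linear time. We begin with the definitions and the known bounds.

### 1.1 Prior work: hierarchical clustering of point sets

Agglomerative clustering starts from singletons and repeatedly merges the two clusters $A,B$ that minimize a *linkage* $D(A,B)$. Let $c_A$ denote the centroid of $A$. We study three linkages.

- *Ward's method* [19] uses the increase in the $k$-means objective,
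$$D(A,B)=\frac{|A||B|}{|A|+|B|}\,\|c_A-c_B\|_2^2 .$$
- *Average linkage* (UPGMA) uses the mean of $\|a-b\|$ over $a\in A$ and $b\in B$, for a given norm.
- *Weighted average linkage* (WPGMA) uses $\|a-b\|$ for single points, together with the rule $D(A\cup B,C)=\frac12\big(D(A,C)+D(B,C)\big)$.

All three are *reducible*: if $A,B$ is a closest pair, then
$$D(A\cup B,C)\ge\min\big(D(A,C),D(B,C)\big).\tag{1}$$
This is the property that lets NNC run in $O(n^2)$ time [15]. For the two average linkages, (1) holds for every pair $A,B$, because its left side is a convex combination of $D(A,C)$ and $D(B,C)$.

Geometry is known to help with the other four standard linkages. Single linkage is a minimum spanning tree problem. Centroid and median linkage take $O(n\log n)$ time with a dynamic closest-pair structure [7]. Krznaric and Levcopoulos compute complete linkage in $O(n\log^2 n)$ time in the Euclidean plane [12], and in $O(n\log n)$ time under $L_1$ and $L_\infty$ in any fixed dimension [13].

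For our three linkages, we know of no published subquadratic worst-case bound for the exact hierarchy, even in the plane. ParChain [20] accelerates NNC with range queries and is fast in practice. Abboud, Cohen-Addad, and Houdrouge [1] obtain subquadratic algorithms by allowing merges of approximately closest pairs. Bateni et al. [4] give parallel approximation algorithms for Ward's method in low dimension. Dhulipala et al. [10] treat the different setting of sparse similarity graphs. Finally, Abboud, Cohen-Addad, and Klein [2] ask whether average linkage is subquadratic in every metric where the closest pair problem is. Assuming the Strong Exponential Time Hypothesis, they show that it is not in planar graphs.

### 1.2 Our contributions

Our main observation is that in fixed dimension only $O(n)$ pairs of clusters ever come close to being merged.

**Ward's method.** We compute the exact hierarchy in $O(n\log n)$ time, which is optimal (Theorem 3.1). The packing argument behind the soft nearest-neighbor structure of [14] fails here. A light cluster may be surrounded by many heavy ones at almost the same distance, and no two of the heavy ones need form a closer pair. We show instead that such configurations cannot last long.

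**Average linkage.** We compute the exact hierarchy in $O(n\log^2 n)$ time under $L_1$, and in $O(n\log^{d+2}n)$ time under $L_\infty$ or any fixed polyhedral norm on $\mathbb R^d$. Under $L_2$, we compute in $n\log^{O(d)}(n/\varepsilon)$ time the exact hierarchy of a distance matrix that is within a factor $1+\varepsilon$ of the true one (Theorem 4.1). Polylogarithmically many bits of precision therefore cost only a polylogarithmic factor. The key is a packing lemma for clusters that may overlap in space. The same bounds hold for weighted average linkage (Theorem 5.1).

**A lower bound.** On real inputs with no perturbation, Euclidean average linkage requires $\Omega(n^2)$ arithmetic operations, square roots, and comparisons, even in the plane (Theorem 6.1). In that model, NNC is optimal.

**Paper organization.** Section 2 describes the algorithm shared by all three linkages. Sections 3 and 4 analyze it for Ward's method and average linkage, and are independent of each other. Section 5 builds on Section 4 to handle weighted average linkage. Section 6 proves the lower bound, and Section 7 concludes.

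## 2 The Threshold-Graph Algorithm

Throughout, the dimension $d$ and the norm are fixed, and hidden constants may depend on them. We work on a real RAM with square roots. We scale the norm so that $\|z\|_2\le\|z\|\le\kappa\|z\|_2$ for a constant $\kappa$. Identical input points are merged beforehand by sorting, so we start from clusters of diameter zero at distinct locations.

**Definition 2.1.** A *run* is a sequence of partitions of the input, called *states*, each obtained from the previous one by merging two clusters. The *cost* of a merge is the linkage between the two clusters. The *level* of a state is the smallest linkage between two of its clusters. A run is *$\eta$-greedy* if every merge costs at most $1+\eta$ times the current level, and *greedy* if $\eta=0$.

By (1), the level never decreases in a greedy run of Ward's method. For the average linkages, it never decreases in any run.

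### 2.1 Algorithm description

We use Bruynooghe's idea [9] of keeping only the pairs of clusters whose linkage is below a threshold. We raise the threshold geometrically, in the spirit of the complete-linkage algorithms of [12, 13].

We need two cheap lower bounds on $D$. The first, $L(A,B)$, applies to a given pair. The second, $\varphi(r)$, applies to any pair whose centroids are at Euclidean distance at least $r$. For Ward's method, let $L=D$ and $\varphi(r)=r^2/2$. For average linkage, let $L(A,B)=\|c_A-c_B\|_2$ and $\varphi(r)=r$. These are lower bounds by Jensen's inequality.

**Algorithm 1.** Set $t=0$. While there is more than one cluster, perform the following *phase*.

1. Let $r$ be the smallest Euclidean distance between two centroids. Set $t\leftarrow\max(4t,\varphi(r))$.
2. Build the graph $H$ that joins each pair of clusters with $L<4t$. Evaluate $D$ on its edges.
3. While $H$ has an edge of value less than $4t$:
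   - Merge the endpoints $A,B$ of an edge of minimum value, and delete the edges incident to them.
   - Join $A\cup B$ to each former neighbor $C$ of $A$ or $B$ with $L(A\cup B,C)<4t$. Evaluate $D$ on the new edges.

We call $t$ the *parameter* of the phase. It is positive, and it at least quadruples from one phase to the next. The clusters present at the start of a phase are its *initial* clusters. Any cluster that exists during the phase is a union of initial clusters, which we call its *pieces*.

**Lemma 2.2.** *Suppose that each evaluation returns a value in $[D/(1+\eta),D]$, where $0\le\eta\le1/4$, and $\eta=0$ for Ward's method. Then Algorithm 1 produces an $\eta$-greedy run. During a phase with parameter $t$, the level is at least $t$ and every merge costs less than $4(1+\eta)t$. This remains true if $H$ is given additional edges.*

*Proof.* We proceed by induction on the merges. Every pair with $D<4t$ is an edge of $H$. This holds after Step 2 because $L\le D$, and it is preserved by (1).

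Consider a merge at level $\delta$, along an edge of value $v<4t$. If $\delta<4t$, a closest pair is an edge, so $v\le\delta$. Otherwise, $v<4t\le\delta$. The merge costs at most $(1+\eta)v$, which gives both upper bounds.

When a phase ends, all linkages are at least $4t$. They are also at least $\varphi(r)$. Hence the level is at least the next parameter, and it does not decrease. ∎

With exact evaluations, all closest pairs are edges whenever a merge is made. The algorithm can therefore follow any tie-breaking rule that compares two pairs in constant time.

### 2.2 Geometric primitives

We keep the edges of $H$ in adjacency lists and in a heap. We keep the centroids in Bespamyatnikh's structure [7], which maintains a closest pair in $O(\log n)$ time per insertion or deletion. Repeated centroids are recorded in a separate search tree. Apart from evaluations, Step 3 then takes $O(\log n)$ time per edge created or deleted. For Step 2, we use two simple tools.

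**Lemma 2.3.** *Given $\rho$, the $k$ centroids that have another centroid at Euclidean distance less than $\rho$ can be listed in $O((k+1)\log n)$ time.*

*Proof.* While the closest pair is at distance less than $\rho$, remove and report both points. The remaining points are pairwise at least $\rho$ apart. Next, take each removed point $p$ in turn and insert it. While the closest pair is at distance less than $\rho$, remove and report its member other than $p$. Then remove $p$ again. At the end, reinsert all reported points. ∎

**Lemma 2.4.** *Given $k$ points and $\rho>0$, we can cover the points in $O(k\log k)$ time by disjoint half-open cubes of side $\rho$. The $O(1)$ cubes that meet a query ball of radius $O(\rho)$ can be found in $O(\log k)$ time.*

*Proof.* Sort the points along each axis and cover them greedily by slabs of width $\rho$. Store the nonempty intersections of slabs in a search tree. ∎

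We call this cover a *grid* of side $\rho$.

## 3 Ward's Method

In this section the norm is Euclidean. Each cluster stores its size and centroid, so $D$ is evaluated exactly in constant time.

**Theorem 3.1.** *In any fixed dimension, a greedy run of Ward's method on $n$ points can be computed in $O(n\log n)$ time and $O(n)$ space.*

The bound is optimal for algebraic computation trees, since the first merge decides element distinctness [5].

The *class* of a cluster $A$ is $\lfloor\log_2|A|\rfloor$. In a phase with parameter $t$, any two initial clusters satisfy $D(A,B)\ge t$, and hence
$$\|c_A-c_B\|^2\ge t/\min(|A|,|B|).\tag{2}$$
If they are adjacent in $H$, then
$$\|c_A-c_B\|^2<8t/\min(|A|,|B|).\tag{3}$$
By (2) and a volume argument, the initial clusters have two packing properties.

- **(P1)** A ball of radius $O(\sqrt{t/2^i})$ contains $O(1)$ centroids of class $i$.
- **(P2)** A ball of radius $O(\sqrt t)$ contains $O(2^{id/2})$ centroids of class at most $i$.

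Size classes are also used in [1], and packing bounds of this kind appear in [4]. They do not bound the degrees of $H$ by a constant, so we need an amortized analysis.

### 3.1 Crowded clusters

An initial cluster $A$ is *crowded* if another initial cluster $B$ satisfies $|B|\ge|A|$ and $\|c_A-c_B\|\le6\sqrt t$. Of any two initial clusters within this distance, at least one is crowded. This gives a third packing property.

- **(P3)** A ball of radius $O(\sqrt t)$ contains $O(1)$ centroids of uncrowded clusters.

**Lemma 3.2.** *Let $F$ be a cluster that exists during a phase. Let $q(F)$ be its number of pieces, and let $j(F)$ be the largest class of a crowded piece, or $0$ if there is none. Then $q(F)=O(j(F)+1)$. In particular, a cluster of class $i$ has $O(i+1)$ pieces.*

*Proof.* Write $q=q(F)$. The cost of a merge is the increase in the sum of squared distances from the points to their centroids. Therefore,
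$$\sum_{B\text{ piece of }F}|B|\,\|c_B-c_F\|^2$$
is the total cost of the $q-1$ merges that form $F$ from its pieces. This is less than $4tq$. Call a piece *central* if its term is at most $8t$. At least $q/2$ pieces are central.

By (P1), there are $O(1)$ central pieces of each class. Central pieces are pairwise within distance $2\sqrt{8t}<6\sqrt t$, so all but at most one of them are crowded. The crowded ones have classes between $0$ and $j(F)$. ∎

For each phase, let $\Gamma$ be the sum of $|A|^{1/4}$ over its crowded clusters $A$. We will show that a phase takes $O(\Gamma\log n)$ time. The next lemma is the core of the analysis. Informally, a crowded cluster and its neighbor must keep moving apart to stay separate as $t$ grows, and they cannot do so for long without gaining weight.

**Lemma 3.3.** *The sum of $\Gamma$ over all phases is $O(n)$.*

*Proof.* Fix a class $j$ and let $s=2^j$. A cluster of class $j$ cannot contain two disjoint clusters of class $j$. Thus, the class-$j$ clusters of the hierarchy form at most $n/s$ chains under inclusion. We show that each chain has a crowded member in only $O(\sqrt s)$ phases.

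Fix a chain, and number the phases so that phase $0$ is the first in which some member $A_0$ is crowded. Let $B_0$ be a cluster that makes it crowded. Let $A_k$ and $B_k$ be the initial clusters of phase $k$ that contain $A_0$ and $B_0$, and let $t_k$ be the parameter of that phase. Let $K$ be the last phase in which $A_k$ has class $j$.

For $k\le K$ we have $A_k\ne B_k$, because $|A_0|+|B_0|\ge2s$. Define
$$x_k=\|c_{A_k}-c_{B_k}\|/\sqrt{t_k}.$$
Then $x_0\le6$, and (2) gives $x_k\ge1/\sqrt{2s}$ for all $k\le K$.

When a cluster $Y$ becomes $Y'=Y\cup X$ by a merge of cost $h$, its centroid moves by
$$\frac{|X|}{|Y'|}\,\|c_X-c_Y\|=\sqrt h\,\sqrt{\frac1{|Y|}-\frac1{|Y'|}}.$$
Let $\sigma_k$ be the sum of $\sqrt{1/|Y|-1/|Y'|}$ over the merges of phase $k$ in which $Y$ contains $A_0$ or $B_0$. Since $h<4t_k$ and $t_{k+1}\ge4t_k$, we have $x_{k+1}\le x_k/2+\sigma_k$ for $k<K$. Summing these inequalities gives
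$$\frac{K+1}{\sqrt{2s}}\le\sum_{k=0}^K x_k\le12+2\sum_{k<K}\sigma_k.\tag{4}$$

Consider the terms of $\sum_{k<K}\sigma_k$ in which $Y$ contains $A_0$ and has class $i$. Within one phase, these clusters $Y$ are nested and have strictly increasing numbers of pieces. By Lemma 3.2, there are $O(i+1)$ of them per phase, and so $O(K(i+1))$ in total. Their differences $1/|Y|-1/|Y'|$ telescope to at most $2^{-i}$. By the Cauchy–Schwarz inequality, they contribute $O(\sqrt{K(i+1)2^{-i}})$.

The same bound holds for $B_0$. Only classes $i\ge j$ occur, so
$$\sum_{k<K}\sigma_k=O\big(\sqrt{K(j+1)/s}\big).$$
Now (4) gives $K=O(\sqrt s+\sqrt{K(j+1)})$, and hence $K=O(\sqrt s+j+1)=O(\sqrt s)$.

A chain contains at most one initial cluster of each phase. The sum of $\Gamma$ is therefore at most
$$\sum_{j\ge0}\frac n{2^j}\cdot O(2^{j/2})\cdot2^{(j+1)/4}=O(n).\qquad∎$$

### 3.2 Analysis

Call an initial cluster *active* if another centroid lies at distance less than $\sqrt{8t}$ from its own. By (3), only active clusters have edges. An active cluster is either crowded or within distance $\sqrt{8t}$ of a crowded one. By (P3), there are $O(\Gamma)$ active clusters. Step 1 ensures that $r\le\sqrt{2t}$, so $\Gamma\ge1$ in every phase.

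**Lemma 3.4.** *Step 2 can be implemented in $O(\Gamma\log n)$ time.*

*Proof.* List the active clusters with Lemma 2.3, and place their centroids in a grid of side $\sqrt{t/d}$. In each cube, choose a largest cluster as the *leader*. The other active clusters are *followers*, and they are all crowded.

To find the edges incident to leaders, each active cluster tests the $O(1)$ leaders of nearby cubes.

To find the edges between followers, build for each class $i$ a grid of side $\sqrt{t/2^i}$ on the followers of that class. A follower of class $j$ searches each grid $i\le j$ within radius $\sqrt{8t/2^i}$. By (3), this finds all the remaining edges. By (P1), each search examines $O(1)$ clusters. The follower thus spends $O((j+1)\log n)=O(2^{j/4}\log n)$ time. ∎

**Lemma 3.5.** *A phase creates $O(\Gamma)$ edges.*

*Proof.* Every edge created in Step 2 has a crowded endpoint. Assign the edge to a crowded endpoint of largest class, say $j$, and give it *weight* $j+1$. By (P1) and (P3), a crowded cluster of class $j$ is assigned $O(j+1)$ edges. Since $(j+1)^2=O(2^{j/4})$, the total weight is $O(\Gamma)$.

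Two clusters are adjacent during the phase only if some of their pieces were adjacent after Step 2. Let $F$ range over the clusters present at the end of the phase. Each is formed by $q(F)-1$ merges. The number of edges created in Steps 2 and 3 is therefore at most
$$\sum_F\ \sum_{A\text{ piece of }F}\ \sum_{B\text{ initially adjacent to }A}q(F).$$

First consider the terms in which $B$ is crowded and has class at least $j(F)/(4d)$. By Lemma 3.2, $q(F)$ is at most a constant times the weight of the edge $AB$. Each edge appears twice in the sum, so these terms add up to $O(\Gamma)$.

In the other terms, $B$ is uncrowded or has class less than $j(F)/(4d)$. By (P2) and (P3), there are $O(2^{j(F)/8})$ such clusters $B$ for each $A$. So $F$ contributes
$$O\big(q(F)^2\,2^{j(F)/8}\big)=O\big(2^{j(F)/4}\big).$$
Charge this to a crowded piece of class $j(F)$. If $F$ has no crowded piece, it contributes $O(1)$, and it contributes at all only if it has an active piece, which we charge instead. The charges add up to $O(\Gamma)$. ∎

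*Proof of Theorem 3.1.* Algorithm 1 is correct by Lemma 2.2. By Lemmas 3.4 and 3.5, a phase takes $O(\Gamma\log n)$ time and $O(\Gamma)$ additional space. Lemma 3.3 gives the stated bounds. ∎

## 4 Average Linkage

Average linkage presents two new difficulties. Clusters can have a large linkage and nearly the same centroid, so there is no analogue of (2). Also, evaluating $D(A,B)$ from its definition takes $|A||B|$ steps.

**Theorem 4.1.** *For $n$ points in $\mathbb R^d$, with $d$ fixed:*

1. *A greedy run of average linkage can be computed in $O(n\log^2n)$ time under $L_1$, and in $O(n\log^{d+2}n)$ time under any fixed polyhedral norm.*
2. *Under $L_2$, for any $0<\varepsilon\le1$, an $\varepsilon$-greedy run can be computed in $n\log^{O(d)}(n/\varepsilon)$ time. This run is exactly greedy for a symmetric matrix $\tilde d$ satisfying $\|p-q\|_2\le\tilde d(p,q)\le(1+\varepsilon)\|p-q\|_2$ for all input points $p,q$.*

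In particular, the output under $L_2$ is the true greedy run whenever each merge of that run beats all alternatives by a factor greater than $1+\varepsilon$.

We regard a cluster as a probability distribution, so that $D(A,B)=\mathbb E\|a-b\|$ for independent $a\in A$ and $b\in B$. This also defines $D(A,A)$, and $D$ satisfies the triangle inequality. Jensen's inequality gives $\mathbb E\|a-c_A\|\le D(A,A)$, and hence
$$\|c_A-c_B\|\le D(A,B)\le\|c_A-c_B\|+D(A,A)+D(B,B).\tag{5}$$
Similarly, if $A$ is partitioned into clusters $A_i$ of probabilities $p_i$, then
$$\sum_ip_i\|c_{A_i}-c_A\|\le D(A,A).\tag{6}$$
Finally, group the pairs of points of $A$ by the merge that united them. Writing $p_X$ for the probability of $X$ within $A$, we obtain
$$D(A,A)=\sum_{\text{merges }(X,Y)\text{ inside }A}2p_Xp_Y\,D(X,Y).\tag{7}$$
The coefficients add up to at most $1$, so $D(A,A)$ is at most the largest cost of a merge inside $A$.

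### 4.1 A packing lemma

**Lemma 4.2.** *There are constants $\eta_0>0$ and $M$ with the following property. In any state of an $\eta_0$-greedy run, a ball whose radius is the level of the state contains at most $M$ centroids.*

The proof separates two kinds of clusters. Those with $D(A,A)$ noticeably below the level have noticeably different distributions, so there are few of them. Each of the others was assembled recently from many nearby parts, so having many of them would imply an even denser earlier state.

*Proof.* Let $\lambda=17^d$. In any norm, a ball of radius $4$ can be covered by $\lambda$ balls of radius $1/2$. Set $\theta=1/(8\lambda)$ and $\eta_0=\theta/4$.

Fix the run. Let $m$ be the largest number of centroids in a ball as in the statement, over all states of the run. Choose a state $\mathcal P$ and a ball that attain $m$. By scaling and translating, assume that $\mathcal P$ has level $1$ and that the ball is centered at the origin.

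Let $\mathcal P'$ be the first state with level at least $1/2$. By the choice of $m$, at most $\lambda m$ centroids of $\mathcal P'$ lie within distance $4$ of the origin.

Let $A$ be one of the $m$ clusters. It is a union of clusters $A_i$ of $\mathcal P'$, with probabilities $p_i$. Merges before $\mathcal P'$ cost at most $(1+\eta_0)/2$, and merges before $\mathcal P$ cost at most $1+\eta_0$. By (7),
$$D(A,A)\le(1+\eta_0)\Big(1-\tfrac12\sum_ip_i^2\Big).\tag{8}$$
Call $A$ *fragmented* if $\sum_ip_i^2\le\theta$, and *solid* otherwise.

*Fragmented clusters.* By (6), (8), and Markov's inequality, the parts $A_i$ with $\|c_{A_i}-c_A\|\le3$ have total probability at least $1/2$. If $A$ is fragmented, the Cauchy–Schwarz inequality shows that there are at least $1/(4\theta)=2\lambda$ such parts. Their centroids lie within distance $4$ of the origin. Hence at most $m/2$ of the $m$ clusters are fragmented.

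*Solid clusters.* It remains to bound the number of solid clusters by a constant. By (8), a solid cluster has $D(A,A)\le1-\theta/4$. It also has $\mathbb E\|a\|\le\|c_A\|+D(A,A)\le2$. Define
$$g(a,b)=\|a\|+\|b\|-\|a-b\|,$$
so that $0\le g(a,b)\le2\min(\|a\|,\|b\|)$, and let $g(A,B)=\mathbb E\,g(a,b)$. Any two solid clusters satisfy
$$g(A,A)+g(B,B)-2g(A,B)=2D(A,B)-D(A,A)-D(B,B)\ge\theta/2.\tag{9}$$
The middle expression is known as the energy distance [18].

Let $\gamma=\theta/320$. Fix a finite set $N$ in the ball of radius $1/\gamma$ about the origin, such that $0\in N$ and every point of that ball is within distance $\gamma$ of $N$. Round each point of the ball to a nearest point of $N$, and round all other points to $0$. This turns a cluster $A$ into a probability vector $h_A$ on $N$.

For solid clusters $A,B$, possibly equal, rounding changes $g(A,B)$ by at most $20\gamma$. To see this, note that $\Pr[\|a\|>1/\gamma]\le2\gamma$. Pairs with such a point $a$ contribute at most $2\gamma\cdot2\,\mathbb E\|b\|\le8\gamma$ before rounding, and zero afterwards. The same holds for $b$. For every other pair, $g$ changes by at most $4\gamma$.

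Since $g\le2/\gamma$ on $N\times N$, inequality (9) implies
$$\frac\theta4=\frac\theta2-80\gamma\le\sum_{u,v\in N}(h_A-h_B)(u)\,(h_A-h_B)(v)\,g(u,v)\le\frac2\gamma\,\|h_A-h_B\|_1^2.$$
Thus the vectors $h_A$ are pairwise at least $\sqrt{\theta\gamma/8}$ apart in a simplex of constant dimension. Their number is at most a constant $M_0$, and so $m\le2M_0$. ∎

From now on, we run Algorithm 1 with $\eta\le\eta_0$. During a phase with parameter $t$, every merge made so far has cost at most $5t$. By (7), every current cluster has $D(A,A)\le5t$. The packing bound extends from one state to a whole phase.

**Lemma 4.3.** *For any constant $K$, a ball of radius $Kt$ contains the centroids of only $O(1)$ of the clusters that exist at any time during a phase with parameter $t$.*

*Proof.* Let $x$ be the center of the ball. Mark the initial clusters whose centroids are within distance $(K+10)t$ of $x$. By Lemmas 2.2 and 4.2, $O(1)$ clusters are marked.

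Suppose that $Y=Y_1\cup Y_2$ is formed during the phase and that $\|c_Y-x\|\le Kt$. Each $c_{Y_i}$ is within distance $5t$ of $c_Y$. By (6), each $Y_i$ has a piece whose centroid is within distance $5t$ of $c_{Y_i}$. So both $Y_1$ and $Y_2$ contain marked pieces. The number of such merges is at most the number of marked clusters. ∎

### 4.2 Counting evaluations

Fix a constant $K\ge4\kappa$. An *encounter* consists of a phase and two clusters $Y,Z$ that coexist at some time during it and satisfy $\|c_Y-c_Z\|\le Kt$. Each edge created by Algorithm 1 corresponds to a different encounter.

**Lemma 4.4.** *For every integer $1\le s\le n$, there are $O(n/s)$ encounters with $|Y|,|Z|\ge s$. Consequently, there are $O(n)$ encounters, and the sum of $\min(|Y|,|Z|)$ over them is $O(n\log n)$.*

*Proof.* Call a cluster *big* if it has at least $s$ points. The big clusters form a subtree of the hierarchy with at most $n/s$ leaves. Split this subtree into at most $2n/s$ upward paths, starting a new path at each leaf and at each union of two big clusters.

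Split each path further into *epochs*. A new epoch starts at the first cluster that has more than $s/100$ points beyond the first cluster of the current epoch. These additional points come from clusters that are not big, and each input point arrives in this way at most once. Hence there are $O(n/s)$ epochs.

A cluster changes little within an epoch. Let $Y\subsetneq Y'$ belong to one epoch, and let $h$ bound the costs of the merges between them. Each such merge joins some $X$ to some $Y''\supseteq Y$, and
$$D(X,Y)\le\frac{|Y''|}{|Y|}\,D(X,Y'')\le2h.$$
Thus $D(Y'\setminus Y,Y)\le2h$. The set $Y'\setminus Y$ has probability at most $1/100$ in $Y'$. For any cluster $C$, it follows that
$$\|c_{Y'}-c_Y\|\le h/50\qquad\text{and}\qquad D(Y',C)\le D(Y,C)+h/50.\tag{10}$$

Now take an encounter between big clusters $Y,Z$ in a phase with parameter $t$. They belong to different epochs. Charge the encounter to the epoch whose last cluster is merged first. Just before that merge, the two epochs have current clusters $Y'$ and $Z'$. Let $\delta$ be the level at that moment. All earlier merges cost at most $2\delta$, so (10) and (5) give
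$$\delta\le D(Y',Z')\le D(Y,Z)+\tfrac2{25}\delta\le(K+10)t+\tfrac2{25}\delta.$$
Hence $\delta=O(t)$. The parameter at that moment is at most $\delta$, so only $O(1)$ phases have passed since the encounter.

An epoch is therefore charged only in its last $O(1)$ phases. By (10), the centroids of its clusters in any one phase are within distance $t/10$ of each other. All clusters in the encounters charged to it in that phase thus have centroids in one ball of radius $O(t)$. By Lemma 4.3, there are $O(1)$ such encounters.

This proves the first claim. The others follow by taking $s=1$ and by summing over $s$. ∎

### 4.3 Evaluating the linkage

By Lemma 4.4, we can afford to visit every point of the smaller cluster in each evaluation. For the larger cluster we use the following structure. It combines two known ideas: range trees for sums of distances [8], and polynomial expansions as in the fast multipole method [11].

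**Lemma 4.5.** *A set of at most $n$ points with positive weights can be maintained under insertions so as to report the weighted mean distance from a query point $x$. The amortized time per operation is:*

- *$O(\log n)$ under $L_1$, with exact answers;*
- *$O(\log^{d+1}n)$ under a fixed polyhedral norm, with exact answers;*
- *$\log^{O(d)}(n/\gamma)$ under $L_2$, with additive error at most $\gamma R$. Here $0<\gamma<1/2$ is fixed in advance, and $R$ is the largest $L_\infty$ distance from $x$ to the set.*

*Proof.* For $L_1$, keep one balanced search tree per coordinate, with subtree sums of weights and of weighted coordinates.

For the other cases, we use a $d$-dimensional range tree with the logarithmic method [6]. It supports insertions, and sums over axis-parallel boxes, in $O(\log^{d+1}n)$ amortized time.

For a polyhedral norm, triangulate the boundary of the unit ball. This partitions $\mathbb R^d\setminus\{0\}$ into $O(1)$ relatively open simplicial cones, on each of which the norm is linear. In a basis that extends the generators of a cone, its translates are possibly degenerate boxes. One range tree per cone gives the total weight and the weighted sum of the points in the translate with apex $x$. These determine the answer.

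For $L_2$, compute $R$ from the bounding box of the set, and let $r_k=R/2^k$. Points with $\|a-x\|_\infty\le\gamma R/d$ are treated as being at distance zero, with error at most $\gamma R$ each. The other points are covered by $O(\log(1/\gamma))$ shells $r_k/2<\|a-x\|_\infty\le r_k$. In such a shell,
$$\|a-x\|_2=dr_k\sqrt{1-w},\qquad w=1-\frac{\|a-x\|_2^2}{(dr_k)^2}\in\Big[0,\,1-\frac1{4d^2}\Big].$$
We have $\sqrt{1-w}=1-\sum_{i\ge1}\beta_iw^i$, where the $\beta_i$ are positive and add up to $1$. Truncating the series at degree $p=O(\log(1/\gamma))$ changes the distance by at most $dR\,e^{-p/(4d^2)}\le\gamma R$.

The truncated series is a polynomial of degree $2p$ in $a$. We store in the range tree the weighted sums of all $O(p^d)$ monomials of degree at most $2p$. A shell is the difference of two boxes, so the polynomial can be summed over it with two box queries and $p^{O(d)}$ further operations. ∎

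*Proof of Theorem 4.1.* In Step 2 of Algorithm 1, apply Lemma 2.3 with $\rho=4t$, and place the listed centroids in a grid of side $t$. By Lemma 4.3, each one finds its edges by examining $O(1)$ candidates. Every listed cluster takes part in an encounter. Every phase has an encounter too, since $r\le t$. By Lemma 4.4, the algorithm takes $O(n\log n)$ time apart from evaluations.

Give each cluster the structure of Lemma 4.5, with unit weights. At a merge, insert the points of the smaller cluster into the structure of the larger one. This causes $O(n\log n)$ insertions overall. To evaluate $D(Y,Z)$, query the larger cluster with every point of the smaller one. By Lemma 4.4, this causes $O(n\log n)$ queries. Part 1 follows.

For Part 2, let $\eta=\min(\eta_0,\varepsilon/(4n))$ and $\gamma=\eta/(4n)$. The mean distance in a query is at least $R/n$, so every evaluation has relative error at most $\eta/4$. Dividing it by $1+\eta/4$ gives a value in $[D/(1+\eta),D]$. By Lemma 2.2, the run is $\eta$-greedy, and the time bound follows as before.

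Finally, if $p$ and $q$ are united by the $i$-th merge, define
$$\tilde d(p,q)=(1+2\eta)^i\,\|p-q\|_2.$$
The factor is at most $e^{\varepsilon/2}\le1+\varepsilon$. Let $\delta$ be the level before the $i$-th merge. Under $\tilde d$, that merge costs at most $(1+2\eta)^i(1+\eta)\delta$. Every other pair of current clusters has linkage at least $(1+2\eta)^{i+1}\delta$. So the run is greedy for $\tilde d$. ∎

## 5 Weighted Average Linkage

Weighted average linkage also has the form $D(A,B)=\mathbb E\|a-b\|$. The difference is that the distribution of $A\cup B$ is the equal mixture of those of $A$ and $B$. We now write $c_A$ for the mean of this distribution.

**Theorem 5.1.** *Theorem 4.1 also holds for weighted average linkage.*

Equations (5)–(7) and Lemmas 2.2, 4.2, and 4.3 use only that a merged cluster is a mixture of its two parts, so they still apply. So does the case $s=1$ of Lemma 4.4, where every epoch is a single cluster and (10) is not needed. Thus there are $O(n)$ encounters for any constant $K$.

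For larger $s$, that proof fails, because absorbing one point can move a large cluster considerably. We will instead reuse earlier evaluations, with the help of the following lemma.

**Lemma 5.2.** *If $\eta$ is at most a sufficiently small constant, the cluster containing a given point is merged $O(1)$ times per phase.*

*Proof.* Let $k$ be an integer larger than the bound of Lemma 4.3 for radius $7t$, and assume that $\eta\le\min(\eta_0,2^{-k}/5)$. Let the merges be $Y_i=Y_{i-1}\cup X_i$, and let $\delta_i$ be the level just before the $i$-th one. The $\delta_i$ are nondecreasing and lie in $[t,5t]$.

Suppose that there are at least $4k2^k$ merges. Then some $k$ consecutive ones, starting at an index $u$, have levels within $2^{-k}t$ of each other. For each index $v$ among them,
$$(1+\eta)\delta_v\ge D(Y_{v-1},X_v)=2^{u-v}D(Y_{u-1},X_v)+\sum_{i=u}^{v-1}2^{i-v}D(X_i,X_v).$$
In this sum, $X_i$ and $X_v$ are mixtures of disjoint sets of clusters from the state before the $u$-th merge. Hence $D(X_i,X_v)\ge\delta_u$. The coefficients on the right add up to $1$, so
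$$D(Y_{u-1},X_v)\le\delta_u+2^k\big((1+\eta)\delta_v-\delta_u\big)\le7t.$$
Thus $k$ clusters $X_v$ have centroids within distance $7t$ of $c_{Y_{u-1}}$, which is a contradiction. ∎

*Proof of Theorem 5.1.* By Lemma 5.2, there is a constant $c\ge4$ such that the centroid of the cluster containing any given point moves by at most $ct$ during a phase. Summing over the phases so far shows that every cluster has diameter $O(t)$.

We give $H$ more edges. In Step 2, join all pairs with $L<ct$. In Step 3, join $A\cup B$ to all former neighbors of $A$ and $B$. Every edge then has $L<3ct$ throughout the phase. It follows that degrees are $O(1)$, that all edges are encounters for $K=3c\kappa$, and that every edge left at the end of a phase is also an edge of the next phase. We carry its value over.

At a merge, we obtain the value of $(A\cup B,C)$ by averaging the values of $(A,C)$ and $(B,C)$. Averaging preserves the error guarantee required by Lemma 2.2. A direct evaluation is needed only for a new edge in Step 2, or when one of $(A,C)$ and $(B,C)$ is not an edge.

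Fix $s$. Call a cluster big if it has at least $s$ points, and call a pair big if both of its clusters are. There are at most $n/s$ merges of big pairs. Each causes $O(1)$ direct evaluations and decreases the number of big edges by $O(1)$. No other step decreases that number. Every other direct evaluation of a big pair increases it by one. No edges remain at the end, so there are $O(n/s)$ direct evaluations of big pairs. Summing over $s$, the direct evaluations need $O(n\log n)$ queries to the structures of Lemma 4.5.

Each structure keeps a common multiplier for its weights, so that all of them can be halved in constant time. Merges again cause $O(n\log n)$ insertions. This proves Part 1.

For Part 2, take $\eta\le\varepsilon/(4n)$ small enough for Lemma 5.2. In each direct evaluation, $R=O(t)$ and $D\ge t$. Taking $\gamma$ to be a small constant multiple of $\eta$ therefore gives the required relative error. The matrix $\tilde d$ is defined as before. ∎

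## 6 A Lower Bound for Euclidean Average Linkage

The perturbation in Theorem 4.1 cannot be removed on real inputs. We use algebraic computation trees [5], whose nodes perform arithmetic operations, square roots, and sign tests, with arbitrary real constants. Each leaf is labeled with a hierarchy.

Shamos and Yuval [17] showed that computing the mean distance among $n$ points in the plane requires quadratically many square roots. The same algebraic obstruction applies here, even though the output is purely combinatorial.

**Theorem 6.1.** *An algebraic computation tree that finds the hierarchy of a greedy run of Euclidean average linkage on $n$ points in the plane has depth $\Omega(n^2)$.*

We use the following form of quantifier elimination.

**Lemma 6.2** ([3]). *Let a subset of $\mathbb R^k$ be defined by finitely many equations and inequalities of degree at most $2$. Then any coordinate projection of it is a Boolean combination of finitely many sign conditions on polynomials of degree $2^{O(k)}$.*

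*Proof of Theorem 6.1.* Let $n=2m+1$. For even $n$, add one fixed distant point. The input consists of
$$A=\{(\alpha_i,0)\}_{i=1}^m,\qquad B=\{(1,\beta_j)\}_{j=1}^m,\qquad z=(-x,0),$$
where $\alpha_i,\beta_j\in(0,1/100)$ and $x\in(1/2,3/2)$.

Any greedy run first forms the clusters $A$ and $B$. We have $D(B,z)>D(A,B)$ and $D(A,z)=x+\frac1m\sum_i\alpha_i$. Define
$$f(\alpha,\beta)=\frac1{m^2}\sum_{i,j}\sqrt{P_{ij}}-\frac1m\sum_i\alpha_i,\qquad P_{ij}=(1-\alpha_i)^2+\beta_j^2.$$
The values of $f$ lie in $(0.98,1.01)$. The hierarchy contains $A\cup B$ if $x>f$, and does not contain it if $x<f$.

Suppose that the tree has depth $T$. Introduce one variable for each value computed along a root-to-leaf path. The parameters $(\alpha,\beta,x)$ that follow this path are then the projection of a set defined by conditions of degree at most $2$ in at most $n+T$ variables. By Lemma 6.2, whether the output contains $A\cup B$ is determined by the signs of finitely many nonzero polynomials of degree $2^{O(n+T)}$.

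The answer is not locally constant at any point of the graph of $f$, so at each such point one of these polynomials vanishes. Finitely many nowhere dense sets cannot cover an open box. Hence one of the polynomials, $Q$, satisfies $Q(\alpha,\beta,f(\alpha,\beta))=0$ on an open set. Since $f$ is analytic, this holds on the whole box. So the degree of $f$ over the field $\mathbb R(\alpha,\beta)$ is $2^{O(n+T)}$.

On the other hand, the $m^2$ polynomials $P_{ij}$ are irreducible over $\mathbb R$ and pairwise nonproportional. No nonempty product of distinct ones is a square. Their square roots are therefore linearly independent over $\mathbb R(\alpha,\beta)$, and they generate a Galois extension in which their signs can be changed independently. Different sign choices give different conjugates of $f$, so $f$ has degree $2^{m^2}$. It follows that $n+T=\Omega(m^2)$. ∎

## 7 Conclusions

Together with earlier work, our results give near-linear algorithms in the plane for all seven standard linkages, with the Euclidean versions of the two average linkages computed to polylogarithmically many bits. For Ward's method and the average linkages, the bounds hold in every fixed dimension. Two structural facts make this possible:

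- In Ward's method, a cluster cannot stay near a heavier one for long without growing (Lemma 3.3).
- In average linkage, only a constant number of clusters can occupy a region at the current scale (Lemma 4.2).

Several questions remain open.

- **How do the constants depend on the dimension?** Our bound on $M$ in Lemma 4.2 is doubly exponential in a polynomial of $d$. The average-linkage algorithm does not use $M$, so a better bound would improve its analysis directly.
- **Can average linkage under $L_1$ be computed in $O(n\log n)$ time?** Only the evaluations and their data structures exceed this bound.
- **Can exact Euclidean average linkage be computed in subquadratic time for small integer coordinates?** Theorem 6.1 does not apply to such inputs. Using Theorem 4.1 would require control over near-ties between sums of square roots.
- **What is the complexity of Ward's method when the points have arbitrary real weights?** Lemma 3.3 uses the fact that cluster weights are positive integers adding up to $n$.
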